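\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Projection theorems for operator algebras]{Elementary proofs of the projection theorems for operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher and Neal solved the completely contractive and the completely symmetric projection problems for approximately unital operator algebras, and gave a criterion for the range of a completely bicontractive projection to be a subalgebra. We give short proofs of all three theorems. The method is to apply the projection to a linear fractional transform of a nilpotent matrix, and to iterate. This replaces the appeals to theorems of Choi and Effros, Effros and St{\o}rmer, and Youngson, and to the noncommutative Banach--Stone theorem. We also correct the converse assertion in the symmetric case.
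\end{abstract}

\maketitle

\section{Introduction}

In \cite{BN} Blecher and Neal carried several classical theorems about projections on $C^*$-algebras over to nonselfadjoint operator algebras, using real positivity in place of positivity. That paper has three principal results (we use the numbering of its arXiv version). Theorem 2.5 says that the range of a real completely positive, completely contractive projection $P$ is an operator algebra with product $P(xy)$. Theorem 3.7 describes the completely symmetric projections of this kind. Theorem 4.9 gives a condition under which a unital completely bicontractive projection has a subalgebra as its range.

The existing proofs transfer these questions to an enveloping selfadjoint object and quote a structure theorem there. The first result is obtained from the rigidity of the injective envelope and the theorem of Choi and Effros \cite{CE}. The second needs, in addition, the Banach--Stone theorem for operator algebras \cite[Theorem 4.5.13]{BLM}. The third uses Youngson's theorem \cite{Y}, the support projections of Effros and St{\o}rmer \cite{ES}, and a computation with corners. The later generalizations also rest on structure theory. That in \cite[Corollary 2.3]{BNj} uses injective envelopes and Youngson's theorem. The treatment of merely symmetric projections in \cite{BNc}, which we do not pursue, uses a Banach--Stone theorem built on the work of Arazy and Solel \cite{AS}. Prunaru \cite{Pr} has a short proof of the Choi--Effros theorem, but it needs a projection defined on a $C^*$-algebra.

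Our goal is to deduce all three results from two lemmas, each proved in a few lines with matrices over the algebra itself. In Section 2 we prove the first lemma, which says that the kernel of $P$ is a bimodule over its range, and we obtain the first theorem. In Section 3 the same lemma gives the unital Banach--Stone theorem at once, and then the description of symmetric projections. The converse in \cite[Theorem 3.7]{BN} is false as stated (Example \ref{ex}), and we prove it with the missing condition, which is necessary and sufficient. In Section 4 we prove the second lemma, after which the third theorem reduces to the fact that $cc^*c=0$ forces $c=0$.

The conclusions of the two lemmas are known: they follow from \cite[Theorem 2.5]{BN} and \cite{Y} respectively. What we offer are their proofs and the shorter deductions from them. Detecting a product by positivity of a $3\times3$ matrix is an idea of Walter \cite{W}. The proof of the second lemma is a matrix form of the holomorphic approach to contractive projections due to Stach\'o \cite{St} and Kaup \cite{K}, with the iteration from Cartan's uniqueness theorem done by hand.

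We now fix notation; see \cite{BLM} for background. An \emph{operator algebra} $A$ is a closed subalgebra of some $B(H)$. It is \emph{approximately unital} if it has a contractive approximate identity (cai), and \emph{unital} if it has an identity of norm $1$, which we may take to be $I_H$. If $A$ is approximately unital then $A^{**}=A^{\perp\perp}\subset C^*(A)^{**}$ is a unital operator algebra, and $M(A)=\{\eta\in A^{**}:\eta A+A\eta\subset A\}$. A \emph{projection on} $A$ is an idempotent linear map $P$. It is \emph{completely bicontractive} if $P$ and $I-P$ are complete contractions, and \emph{completely symmetric} if $2P-I$ is one. A projection \emph{in} an algebra is an orthogonal projection $q$, and $q^\perp=1-q$.

An operator $X$ is \emph{accretive} if ${\rm Re}\,X\ge0$. A map is \emph{real completely positive} (RCP) if, applied entrywise, it takes accretive matrices to accretive matrices. Unital complete contractions are RCP, because $X$ is accretive exactly when $\|1-tX\|\le1+o(t)$ as $t\downarrow0$.

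Apart from textbook facts we quote two results.
\begin{itemize}
\item[(A)] (Arveson's extension theorem, in the form of \cite[Theorem 2.6]{BBS}.) If $A\subset B(H)$ is approximately unital, then every RCP complete contraction $P:A\to B(H)$ extends to a completely positive contraction on $B(H)$. Taking second adjoints, it follows that $P^{**}$ is RCP.
\item[(B)] (Ellis \cite{E}.) A nonempty compact Hausdorff semigroup in which each map $s\mapsto st$ is continuous contains an idempotent.
\end{itemize}
Both are used in Theorem \ref{contr}. Elsewhere we need only that $P^{**}$ is RCP, and this only when $A$ has no identity.

\section{The completely contractive projection problem}

\begin{lemma}\label{key}
Let $P$ be a contractive RCP projection on a unital operator algebra $A$. If $P(x)=x$ and $P(k)=0$, then $P(xk)=P(kx)=0$.
\end{lemma}

\begin{proof}
Since $\pm i1$ are accretive, so are $\pm iP(1)$. Thus $P(1)$ is selfadjoint, and $P(1)\le1$. Assume that $\|x\|,\|k\|\le1$, and put $z=P(xk)$. We claim that for any row $w$ over $P(A)$, possibly empty,
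\begin{equation}\label{row}
\|[\,x\;\;w\,]\|\le1\quad\Longrightarrow\quad\|[\,x\;\;z\;\;w\,]\|\le1 .
\end{equation}
Consider the square matrix
\[
N=\begin{bmatrix}0&x&0&w\\0&0&k&0\\0&0&0&0\\0&0&0&0\end{bmatrix}.
\]
It is a contraction, since its two nonzero rows are contractions occupying different columns. Also $N^3=0$, and $N^2$ has $xk$ in the $1$-$3$ entry and zeros elsewhere. The matrix
\[
1+2N+2N^2=(1+N)(1-N)^{-1}
\]
is accretive, its real part being $(1-N^*)^{-1}(1-N^*N)(1-N)^{-1}$. Apply $P$, take the real part, and use $P(1)\le1$ on the diagonal. The result is
\[
\begin{bmatrix}1&x&z&w\\x^*&1&0&0\\z^*&0&1&0\\w^*&0&0&1\end{bmatrix}\ge0,
\]
which is the conclusion of \eqref{row}.

Start with $w$ empty and use \eqref{row} $n$ times. Then $[\,x\;\;z\;\cdots\;z\,]$, with $n$ copies of $z$, is a contraction. So $n\|z\|^2\le1$ for all $n$, and $z=0$. The same argument for the projection $a^*\mapsto P(a)^*$ on the adjoint algebra $\{a^*:a\in A\}$ gives $P(kx)=0$.
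\end{proof}

The next result is \cite[Theorem 2.5]{BN}. Recall that the injective envelope $I(A)$ is a unital injective $C^*$-algebra containing $A$ as a subalgebra. This is all we need to know about it, and for assertions (2)--(4) one may take $J=B(H)$ below.

\begin{theorem}\label{contr}
Let $P$ be a completely contractive RCP projection on an approximately unital operator algebra $A$, and let $B=P(A)$.
\begin{itemize}
\item[(1)] $P$ extends to a completely positive, completely contractive projection on any unital injective $C^*$-algebra $J$ containing $A$ as a subalgebra, and in particular on $I(A)$.
\item[(2)] $P(P(a)b)=P(P(a)P(b))=P(aP(b))$ for all $a,b\in A$.
\item[(3)] With its given matrix norms and the product $x\circ y=P(xy)$, $B$ is an approximately unital operator algebra. If $A$ is unital, then $P(1)$ is the identity of $B$ and $P(P(1)^n)=P(1)$ for all $n\ge1$.
\item[(4)] The actions $x\cdot a=P(xa)$ and $a\cdot x=P(ax)$ make $A$ a bimodule over $(B,\circ)$, and $P:A\to B$ is a bimodule map.
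\end{itemize}
\end{theorem}

\begin{proof}
(1) Represent $J$ unitally on $H$, and let $\Psi$ be a unital completely positive projection of $B(H)$ onto $J$. The completely positive contractions $\Phi$ on $B(H)$ with $\Phi|_A=P$ and $\Phi\Psi=\Phi$ form a semigroup. It is nonempty, for it contains $\Phi_0\Psi$ whenever $\Phi_0$ is an extension given by (A). In the point-weak* topology it is compact and each map $\Phi\mapsto\Phi\Phi'$ is continuous. By (B) it contains an idempotent $\Phi$. Since $\Psi\Phi\Psi\Phi=\Psi\Phi$, the map $E=\Psi\Phi|_J$ is the required projection.

(2) Apply Lemma \ref{key} to $E$, first with $x=E(a)$ and $k=b-E(b)$, and then with $a$ and $b$ interchanged. This gives (2) for $E$ on $J$, hence for $P$.

(3) For $x,y,z\in E(J)$, identity (2) gives $(x\circ y)\circ z=E(xyz)=x\circ(y\circ z)$, where now $x\circ y=E(xy)$. So $E(J)$ is a Banach $*$-algebra. The Kadison--Schwarz inequality $x^*x\le E(x^*x)$ shows that $\|x^*\circ x\|=\|x\|^2$. The same holds at each matrix level, so $E(J)$ is a $C^*$-algebra with its given matrix norms, and $B$ is a closed subalgebra of it. If $(e_t)$ is a cai for $A$ and $x\in B$, then $P(e_t)\circ x=P(e_tx)\to x$, and likewise on the right. In the unital case this shows that $P(1)$ is the identity, and $P(aP(1))=P(a)$ gives the formula for powers.

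(4) By (2), $x\cdot a=x\circ P(a)$ and $a\cdot x=P(a)\circ x$. So (4) follows from the associativity of $\circ$.
\end{proof}

{\bf Remark.} The verification of the $C^*$-identity in (3) is that of Choi and Effros \cite{CE}. The use of Ellis's lemma in (1) is modelled on Sinclair's construction of injective envelopes \cite{Si}. The remaining sections use Lemma \ref{key} directly, and not Theorem \ref{contr}.

\section{The symmetric projection problem}

We first recover the unital Banach--Stone theorem, which is usually proved by means of $C^*$-envelopes.

\begin{corollary}\label{bs}
A unital surjective complete isometry $\theta:A\to A'$ between unital operator algebras is multiplicative.
\end{corollary}

\begin{proof}
The map $(a,a')\mapsto\frac12(a+\theta^{-1}(a'),\,\theta(a)+a')$ is a unital completely contractive projection on $A\oplus^\infty A'$. It fixes $(a,\theta(a))$ and annihilates $(b,-\theta(b))$. By Lemma \ref{key} it annihilates their product $(ab,-\theta(a)\theta(b))$. That is, $\theta(ab)=\theta(a)\theta(b)$.
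\end{proof}

The following is \cite[Theorem 3.7]{BN}, with the converse corrected.

\begin{theorem}\label{sym}
Let $P$ be a completely symmetric RCP projection on an approximately unital operator algebra $A$. Then $q=P^{**}(1)$ is a projection in $M(A)$, and there is a completely isometric automorphism $\theta$ of $A$ with $\theta^2=I$, $\theta^{**}(q)=q$, and
\begin{equation}\label{form}
P(a)=\tfrac12\big(a+\theta(a)(2q-1)\big),\qquad a\in A.
\end{equation}
The hereditary subalgebra $D=qAq$ contains $P(A)$ and satisfies $\theta(D)=D$. The map $P$ vanishes on $q^\perp A+Aq^\perp$ and equals $\frac12(I+\theta)$ on $D$. Its range is the set of fixed points of $\theta$ in $D$, and is an approximately unital subalgebra of $A$.

Conversely, for any projection $q\in M(A)$ and any completely isometric automorphism $\theta$ of $A$ with $\theta^2=I$ and $\theta^{**}(q)=q$, formula \eqref{form} defines a completely symmetric projection. It is RCP if and only if its range lies in $qAq$.
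\end{theorem}

\begin{proof}
We work in $A^{**}$, keeping the same letters for second adjoints. The complete contraction $T=2P-I$ satisfies $T^2=I$, so it is a surjective complete isometry. Hence $u=T(1)=2q-1$ is, like $1$, an extreme point of the unit ball. It is selfadjoint, as in the proof of Lemma \ref{key}. Since $u\pm(1-|u|)$ are contractions in $A^{**}$, we get $|u|=1$. Thus $u^2=1$ and $q$ is a projection.

The map $\theta(a)=T(a)u$ is a unital surjective complete isometry of $A^{**}$, so it is an automorphism by Corollary \ref{bs}. It satisfies \eqref{form} by definition. From $T(u)=1$ we get $\theta(u)=u$. Hence $\theta(q)=q$, and $\theta^2(a)=\theta(T(a))\theta(u)=T^2(a)u^2=a$.

By \eqref{form}, $P(q^\perp a)=q^\perp P(a)$ and $P(aq^\perp)=P(a)q^\perp$. As $P(q^\perp)=0$, Lemma \ref{key} gives
\[
q^\perp P(a)=P(q^\perp P(a))=0,\qquad P(a)q^\perp=P(P(a)q^\perp)=0 .
\]
Therefore $P(a)=qP(a)q=P(qaq)$.

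If $A$ is unital then trivially $u\in M(A)$. In general, let $(e_t)$ be a cai for $A$, let $f_t=T(e_t)$, and write a given $x\in A$ as $T(a)$ with $a\in A$. Since $\theta$ is multiplicative, $xuf_t=T(ae_t)\to x$ in norm. Now $(f_t-u)^*(f_t-u)\le2\,{\rm Re}(1-uf_t)$, so
\[
\|xf_t^*-xu\|^2\le2\,\|(x-xuf_t)x^*\|\to0 .
\]
Thus $xu\in C^*(A)\cap A^{\perp\perp}=A$. Symmetrically, $f_tux\to x$ gives $f_t^*x\to ux$, and $ux\in A$. So $u,q\in M(A)$, and $\theta(A)=Au=A$.

It follows that $D=qAq\subset A$, that $DAD\subset D$, and that $(qe_tq)$ is a cai for $D$; in other words, $D$ is hereditary. Also $\theta(D)=D$, because $\theta(q)=q$. On $D$, formula \eqref{form} reads $P=\frac12(I+\theta)$. So $P(A)=P(D)$ is the fixed point algebra of $\theta|_D$. For $x$ in this algebra Lemma \ref{key} gives $P(e_t)x=P(P(e_t)x)=P(e_tx)\to x$, and likewise on the right. Hence $(P(e_t))$ is a cai for $P(A)$.

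For the converse, $a\mapsto\theta(a)(2q-1)$ is a complete isometry of $A$ whose square is $I$. So \eqref{form} defines a completely symmetric projection $P$, and $P^{**}(1)=q$. If $P$ is RCP, then $P(A)\subset qAq$ by the first part. If $P(A)\subset qAq$, then $P(a)=qP(a)q=\frac12(qaq+\theta(qaq))$. This map is RCP, since $a\mapsto qaq$ and $\theta$ are.
\end{proof}

{\bf Remark.} The projection $q$ is both open and closed, as noted in \cite{BN}, since $qe_tq\to q$ and $q^\perp e_tq^\perp\to q^\perp$ weak*. The estimate used for $xu$ is a variant of the standard proof that the adjoints of a cai again act as a cai (see \cite[Section 2.1]{BLM}).

\begin{example}\label{ex}
The converse in \cite[Theorem 3.7]{BN} omits the condition on the range, which is not automatic. Take $A=M_2$, $q=E_{11}$, and $\theta(a)=(2q-1)a(2q-1)$. Then \eqref{form} becomes $P(a)=qa$. This map sends the positive matrix with all entries $1$ to $E_{11}+E_{12}$, which is not accretive.
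\end{example}

\section{The bicontractive projection problem}

\begin{lemma}\label{nil}
Let $Q$ be a completely contractive projection on a unital operator algebra $A$, with $Q(1)=0$. Then $Q(xy)=0$ for all $x,y\in Q(A)$.
\end{lemma}

\begin{proof}
Assume that $\|x\|,\|y\|\le1$, put $z=Q(xy)$, and for real $t,s$ let
\[
N(t,s)=\begin{bmatrix}0&tx&sz\\0&0&ty\\0&0&0\end{bmatrix}.
\]
Fix $0<\epsilon<1$ and set $r=1-\epsilon^2$. If $N=N(t,s)$ is a contraction, then so is
\[
(N-\epsilon)(1-\epsilon N)^{-1}=-\epsilon+r(N+\epsilon N^2),
\]
because $(1-\epsilon N)^*(1-\epsilon N)-(N-\epsilon)^*(N-\epsilon)=r(1-N^*N)\ge0$. Applying $Q$, we find that $N(rt,\,r(s+\epsilon t^2))$ is a contraction. Starting from the contraction $N(1,0)$, we see by induction that $N(r^n,\,r^n(1-r^n)/\epsilon)$ is a contraction for every $n$. Its $1$-$3$ entry gives
\[
r^n(1-r^n)\,\|z\|\le\epsilon .
\]
Given $n$, choose $\epsilon$ so that $r^n=\frac12$. Then $\|z\|\le4(1-2^{-1/n})^{1/2}$, which tends to $0$.
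\end{proof}

The implications (ii) $\Rightarrow$ (i) and (iii) $\Rightarrow$ (i) below are \cite[Theorem 4.9]{BN}.

\begin{theorem}\label{bic}
Let $A$ be a unital operator algebra in a von Neumann algebra $M$, and let $P$ be a unital completely bicontractive projection on $A$. Write $D$ for the closed algebra generated by $P(A)$, and put $C=(I-P)(D)$. Then $C$ is an ideal of $D$ with $C^2=(0)$, and the following are equivalent:
\begin{itemize}
\item[(i)] $P(A)$ is a subalgebra of $A$;
\item[(ii)] $C\,P(A)^*$ lies in the weak* closed left ideal $L$ of $M$ generated by $C$;
\item[(iii)] $P(A)^*C$ lies in the weak* closed right ideal $R$ of $M$ generated by $C$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{key}, ${\rm Ker}(P)$ is invariant under left and right multiplication by $P(A)$, and hence by $D$. So $C=D\cap{\rm Ker}(P)$ is an ideal of $D$. For $x,y\in C$, Lemma \ref{nil} now gives $xy=(I-P)(xy)=0$. Consequently $LC=CR=(0)$.

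Condition (i) says that $C=(0)$, so it implies (ii) and (iii). If (ii) holds then $L\,P(A)^*\subset L$, and hence $LD^*\subset L$. For $c\in C$ we therefore have $cc^*\in L$, so that $cc^*c\in LC=(0)$ and $c=0$. If (iii) holds then in the same way $c^*c\in R$, so that $cc^*c\in CR=(0)$ and $c=0$.
\end{proof}

{\bf Remark.} We have $L=Mp$, where $p$ is the right support projection of $C$. So (ii) says that the left support projection of $P(A)C^*$ is dominated by $p$, which is the alternative wording in \cite{BN}. There is a matching restatement of (iii).

\end{document}
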